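\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Finite-Time Arcsine Laws in Stochastic Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a thermodynamic current approaches the three arcsine laws as the observation time $t_f$ grows. For the time spent above the average, the last crossing of the average, and the time of the maximal deviation, we prove that the leading correction to the cumulative distribution is a constant shift of order $t_f^{-1/2}$. For the first and third times the shift is universal: it is the skewness of the current divided by $3\sqrt{2\pi}$. The remainder is of order $1/t_f$ in the interior and is controlled up to the endpoints. The result holds for every current with nonzero mean in a finite Markov jump process, where it shows that the Kolmogorov--Smirnov distance is exactly of order $t_f^{-1/2}$. It also covers a colloid on a ring, periodically driven discrete engines and semi-Markov processes. For the time above the average, we obtain the same shift in the Brownian Carnot engine.
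\end{abstract}

\maketitle

L\'evy's arcsine laws~\cite{levy} concern three times attached to a Brownian path: the time spent above the origin, the last visit to the origin, and the time of the maximum. Measured as fractions of the total duration, all three have the cumulative distribution
\begin{equation}
F(x)=\frac{2}{\pi}\arcsin\sqrt{x}.
\label{eq:F}
\end{equation}

Barato, Rold\'an, Mart\'inez and Pigolotti~\cite{barato} brought these laws into stochastic thermodynamics. Building on a theorem of Freedman~\cite{freedman}, they showed that the fraction of time $\T_1$ that a current spends above its average obeys Eq.~\eqref{eq:F} when the observation time $t_f$ tends to infinity. They conjectured the same for the last crossing $\T_2$ and the time of the maximum $\T_3$, and their simulations indicated Kolmogorov--Smirnov (K-S) distances decaying as $t_f^{-1/2}$. Later experiments found clear finite-time deviations. Dey \emph{et al.}~\cite{dey} saw slower convergence farther from equilibrium. Manikandan \emph{et al.}~\cite{mani} found that $\langle\T_1\rangle$ and $\langle\T_3\rangle$ lie below $1/2$, behave alike, and follow the skewness of the current.

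The limit laws are well understood. A necessary and sufficient condition is known for $\T_1$~\cite{alsmeyer}, and the limits for $\T_3$ and for the last change of sign follow from the functional central limit theorem~\cite{billingsley}. Rates and expansions are known for sums of independent variables~\cite{semenov,lotov,dobler,borisov}, where the exact identities of Sparre Andersen and Spitzer~\cite{andersen} are available. These identities fail for currents, whose increments are correlated. For Markov-modulated walks there are matrix factorizations of sojourn-time transforms~\cite{lugavov}, and corrected diffusion approximations for first passage~\cite{siegmund,denisov} have been extended to them~\cite{asmussen,fuh}. To our knowledge, neither the sharp rate nor the form of the correction to the three laws has been established for currents.

In this Letter, we obtain both. The results are analytical, and the proofs are in the Supplemental Material.

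\underline{{\em Finite-time arcsine law for $\T_1$}}. Let $X(t)$ be an integrated current in a steady or periodic steady state, let $\Delta(t)=X(t)-\langle X(t)\rangle$, and let
\begin{equation}
\T_1=\frac{1}{t_f}\int_0^{t_f}\theta\big(\Delta(t)\big)\,\dd t ,
\end{equation}
where $\theta(y)=1$ for $y>0$ and $\theta(y)=0$ otherwise. The diffusion coefficient $D$ and the scaled third cumulant $C_3$ are defined by
\begin{equation}
\lambda(k)=\lim_{t\to\infty}\frac1t\ln\big\langle e^{k\Delta(t)}\big\rangle=Dk^2+\frac{C_3}{6}k^3+\cdots .
\label{eq:lambda}
\end{equation}

We consider currents whose trajectories can be cut into independent cycles, for example at the returns to a given state. The duration and size of a cycle must have exponential tails, and the law of the change of $\Delta$ over a cycle must have a component with a density. These conditions hold for:
\begin{itemize}
\item every current or activity with nonzero mean in an irreducible continuous-time Markov process with finitely many states;
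\item the displacement of a colloid driven around a ring;
\item the work done on a discrete system with periodically driven energy levels;
\item currents with nonzero mean in finite semi-Markov processes whose waiting times have densities and exponential tails.
\end{itemize}
The first two classes include the quantum dot, the motor and the driven colloid of Ref.~\cite{barato}.

Our main result is that, for all $t_f\ge1$ and $0\le x\le1$,
\begin{equation}
\left|\Prob(\T_1\le x)-F(x)-\frac{\gamma}{\sqrt{t_f}}\right|\le\frac{C}{\sqrt{t_f+t_f^2\,x(1-x)}},
\qquad
\gamma=\frac{C_3}{12\sqrt{\pi}\,D^{3/2}},
\label{eq:main}
\end{equation}
where $C$ depends on the model but not on $x$ or $t_f$. In terms of the large-time skewness $\mathcal S=C_3t_f/(2Dt_f)^{3/2}$ of $X(t_f)$, this gives, for $0<x<1$,
\begin{equation}
\Prob(\T_1\le x)=\frac2\pi\arcsin\sqrt x+\frac{\mathcal S}{3\sqrt{2\pi}}+O(1/t_f).
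\end{equation}
The correction does not depend on $x$. To leading order, a finite observation time only transfers the probability $\mathcal S/(3\sqrt{2\pi})$ from trajectories that are almost always above the average to trajectories that are almost always below it. The probability of an interior window $x_1<\T_1\le x_2$ converges at the faster rate $1/t_f$.

\underline{{\em Finite-time arcsine laws for $\T_2$ and $\T_3$}}. With $M(t)=\sup_{r\le t}\Delta(r)$, define
\begin{equation}
\T_2=\frac{1}{t_f}\sup\{t\le t_f:\Delta(t)=0\},\qquad
\T_3=\frac{1}{t_f}\inf\{t:M(t)=M(t_f)\}.
\end{equation}
We prove that Eq.~\eqref{eq:main} holds for $\T_3$ with the same $\gamma$. For independent increments, $\T_1$ and $\T_3$ have identical laws~\cite{andersen}. For currents this identity therefore survives in the interior up to $O(1/t_f)$. Equation~\eqref{eq:main} also holds for $\T_2$, with a model-dependent constant $\gamma_2$ in place of $\gamma$. Unlike $\gamma$, this constant is unchanged under $X\to-X$.

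These bounds prove the conjecture of Ref.~\cite{barato} for the systems above, and they explain the scaling seen there. For every finite Markov jump process and every current with nonzero mean, there are $c,c'>0$ such that, for large $t_f$,
\begin{equation}
\frac{c}{\sqrt{t_f}}\le\sup_{0\le x\le1}\big|\Prob(\T_\nu\le x)-F(x)\big|\le\frac{c'}{\sqrt{t_f}},\qquad \nu=1,2,3 .
\label{eq:KS}
\end{equation}
The lower bound holds even if the shift vanishes, because of trajectories that never cross the average. The order of the remainder in Eq.~\eqref{eq:main} is attained by $\T_2$ for a Poisson process.

\underline{{\em Consequences for experiments}}. Integrating Eq.~\eqref{eq:main} over $x$ gives, for $\nu=1,3$,
\begin{equation}
\langle\T_\nu\rangle=\frac12-\frac{\gamma}{\sqrt{t_f}}+O(1/t_f),\qquad
\int_0^1\big|\Prob(\T_\nu\le x)-F(x)\big|\,\dd x=\frac{|\gamma|}{\sqrt{t_f}}+O(1/t_f).
\end{equation}
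These are the observables measured in Refs.~\cite{mani} and~\cite{dey}, respectively. In a jump process with detailed balance, $\lambda$ is even for every current. Hence $\gamma$ vanishes at least linearly in the affinities as equilibrium is approached, provided $D$ stays positive. For a motor with stepping rates $w_\pm$ and affinity $\mathcal F=\ln(w_+/w_-)$, one has $\gamma=\tanh(\mathcal F/2)/\big(3\sqrt{2\pi(w_++w_-)}\big)$. These trends agree with those reported in Refs.~\cite{dey,mani}, although the two-dimensional Langevin systems used there lie outside our assumptions.

The experiment of Ref.~\cite{barato} concerns the work in a Brownian Carnot engine~\cite{martinez}, whose trajectory does not split into exactly independent cycles. We treat its overdamped model by comparison with processes that do. For $\T_1$, the K-S distance is again $O(t_f^{-1/2})$, and the shift is again $\gamma/\sqrt{t_f}$, with remainder $o(t_f^{-1/2})$ at fixed $x\in(0,1)$.

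\underline{{\em Conclusion}}. The leading finite-time correction to each arcsine law is a constant shift of the cumulative distribution, and for $\T_1$ and $\T_3$ it is fixed by two cumulants of the current. The semi-Markov case answers, for that class, the question about non-Markovian dynamics raised in Ref.~\cite{barato}. Our proof does not cover cycles with purely discrete increments, as in finite discrete-time chains or jump currents with zero mean, nor general diffusions in several dimensions. It also leaves open whether $\gamma_2$ has a thermodynamic meaning.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

Section S1 states the theorem, and Secs.~S2--S5 prove it. We show that a double Laplace transform of each law is analytic in the square roots of the Laplace variables, up to one explicit factor (S2, S3). This property forces a constant shift (S4), whose value is computed in S5. Section S6 checks the assumptions for the models and proves the lower bounds. Section S7 treats the Brownian Carnot engine.

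\section*{S1. SETTING AND STATEMENT}

Let $\Delta$ be right-continuous with left limits, with $\Delta(0)=0$. Let $0=R_{-1}\le R_0<R_1<\cdots$ be random times, and put
\[
\tau_n=R_n-R_{n-1},\qquad \omega_n(r)=\Delta(R_{n-1}+r)-\Delta(R_{n-1})\quad(0\le r\le\tau_n),\qquad S_n=\omega_n(\tau_n).
\]
We assume that the segments $(\tau_n,\omega_n)$ are independent, and that those with $n\ge1$, the \emph{cycles}, are identically distributed. A generic cycle is written without an index. Let $\|\omega\|=\sup|\omega|$, $\bar\omega(r)=\sup_{[0,r]}\omega$ and $\bar\omega=\bar\omega(\tau)$. A superscript $\circ$ refers to the process with segment $0$ removed. Our assumptions are:
\begin{itemize}
\item[(A1)] $\E e^{c(\tau_n+\|\omega_n\|)}<\infty$ for $n=0,1$ and some $c>0$.
\item[(A2)] $\E S=0$, and the law of $S$ has a nonzero absolutely continuous component.
\item[(A3)] (For $\T_2$ only.) With positive probability, the set of values of $\omega$ has positive Lebesgue measure.
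\end{itemize}

Put $\varphi(u,k)=\E e^{-u\tau+kS}$. For small $k$, the function $\lambda$ of Eq.~\eqref{eq:lambda} is the analytic solution of $\varphi(\lambda(k),k)=1$~\cite{glynn}. Thus $D=\E S^2/(2\E\tau)>0$ and $C_3=(\E S^3-6D\,\E[\tau S])/\E\tau$. The two small roots of $\lambda(k)=p^2$ are $k(p)$ and $k(-p)$, where
\begin{equation}
k(p)=\frac{p}{\sqrt D}-\frac{C_3\,p^2}{12D^2}+\cdots
\label{eq:root}
\end{equation}
is analytic.

Let $e_u$ denote an independent exponential time of rate $u$. Conditioning on the first cycle gives
\[
\E\Delta^\circ(e_u)=\frac{\E\big[\int_0^\tau ue^{-ur}\omega(r)\,\dd r+e^{-u\tau}S\big]}{1-\varphi(u,0)}=m^\circ+O(u)
\]
for some constant $m^\circ$. Hence $\E\Delta(e_u)\to m=m^\circ+\E S_0$ as $u\to0$. For $\Delta=X-\langle X\rangle$ we have $m=0$. We need $m\neq0$ in Sec.~S7.

\medskip\noindent\textbf{Theorem 1.} \emph{There are constants $\gamma_\nu$ and $C$ such that, for $\nu=1,2,3$, $t_f\ge1$ and $0\le x\le1$,}
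\[
\left|\Prob(\T_\nu\le x)-F(x)-\frac{\gamma_\nu}{\sqrt{t_f}}\right|\le\frac{C}{\sqrt{t_f+t_f^2x(1-x)}} .
\]
\emph{Moreover, $\gamma_1=\gamma-m/\sqrt{\pi D}$ and $\gamma_3=\gamma$.}
\medskip

Throughout, $u=p^2$, $s=q^2$ and $\bar\theta=1-\theta$. A function of small $p,q>0$ is called \emph{analytic} if it extends holomorphically to a complex neighborhood of the origin. The constants $c,C>0$ may change from line to line.

\section*{S2. THE EMBEDDED RANDOM WALK}

We use three classical facts about $\Sigma_n=S_1+\dots+S_n$, all valid under (A1) and (A2).
\begin{itemize}
\item It visits every open interval infinitely often~\cite{feller}.
\item The law of $\Sigma_n/\sqrt n$ converges in total variation to a centered normal law~\cite{prokhorov}, whose density we call $\mathfrak n$.
\item For each bounded interval $I$, $\sqrt n\,\Prob(y+\Sigma_n\in I)-|I|\,\mathfrak n(y/\sqrt n)\to0$ uniformly in $y$~\cite{stone65}.
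\end{itemize}

Fix a small $\eta>0$, less than a tenth of the constant in (A1). Let $\mathcal B$ and $\mathcal B'$ be the Banach spaces of measurable functions with norms $\sup e^{\eta|y|}|f(y)|$ and $\sup e^{-\eta|y|}|f(y)|$. Write $\mathsf Pf(y)=\E f(y+S)$.

\medskip\noindent\textbf{Lemma 1.} \emph{(i) If $\mathsf Pf=f$ and $|f(y+h)-f(y)|\le C(1+|h|)$, then $f$ is affine. (ii) For $g\in\mathcal B$, the equation $(1-\mathsf P)f=g$ has a solution $f=(c_0+c_1y)\theta(y)+w$ with $w\in\mathcal B$, and $c_1=0$ if $\int g=0$.}

\smallskip\noindent\emph{Proof.} (i) The laws of $y+\Sigma_n$ and $\Sigma_n$ merge in total variation, so bounded solutions are constant. Hence $f(y+h)-f(y)$ depends only on $h$. It is additive and locally bounded in $h$, and therefore linear.

(ii) We use Stone's decomposition~\cite{stone66}. Write $\mathsf P=\mathsf P_1+\mathsf P_2$, where $\mathsf P_1$ comes from a nonzero part of the law of $S$ with a bounded, compactly supported density. Let $\varphi_1(k)$ be the moment generating function of that part. For small $\eta$, the operator $N=(1-\mathsf P_2)^{-1}$ is bounded on $\mathcal B$, and
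\[
(1-\mathsf P)(N+N^2\mathsf P_1)=1-\mathsf P_1^2N^2 .
\]
By (A2), $|\varphi(0,i\xi)|$ is bounded away from $1$ outside any neighborhood of $\xi=0$. Also $|\varphi(0,k)-\varphi(0,i\,\mathrm{Im}\,k)|\le C|\mathrm{Re}\,k|$. So for small $\eta$, the only zero of $1-\varphi(0,k)$ in the strip $|\mathrm{Re}\,k|\le2\eta$ is a double zero at $0$, and the function is bounded away from zero at infinity. In this strip $\varphi_1$ tends to zero at infinity and is square integrable on vertical lines. Define
\[
G(y)=\frac1{2\pi i}\int_{\mathrm{Re}\,k=2\eta}\frac{e^{ky}\varphi_1(k)^2}{1-\varphi(0,k)}\,\dd k .
\]
Then $(1-\mathsf P)G$ is the convolution kernel of $\mathsf P_1^2$. Moving the contour to $\mathrm{Re}\,k=-2\eta$ for $y>0$ gives $G(y)=(a_0+a_1y)\theta(y)+O(e^{-2\eta|y|})$. Therefore $f=(N+N^2\mathsf P_1)g+G*N^2g$ is a solution of the stated form, with $c_1$ proportional to $\int g$. $\square$
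\medskip

For a cycle started at level $y$, let $A_y(r)$ and $B_y(r)$ be the times up to $r$ during which $y+\omega>0$ and $y+\omega\le0$. A \emph{killing rule} is a measurable family of events $\mathcal K(y)\subset\{|y|\le2\|\omega\|\}$, determined by the cycle, with $\int\Prob(\mathcal K(y))\,\dd y>0$. Set
\[
\mathcal Pf(y)=\E\big[e^{-uA_y(\tau)-sB_y(\tau)}f(y+S);\ \mathcal K(y)^c\big],\qquad
\chi_u(y)=\E\big[e^{-u\tau};\mathcal K(y)\big].
\]
We also allow the case without killing, $\mathcal K(y)=\emptyset$.

We separate two slowly decaying modes from a localized remainder, a device also used in the spectral theory of nonlinear waves~\cite{pogan}. For $\mathbf v=(\alpha_+,\alpha_-,w)\in\mathbb C^2\times\mathcal B$, let
\[
\mathcal E\mathbf v=\alpha_+\theta(y)e^{k(-p)y}+\alpha_-\bar\theta(y)e^{k(q)y}+w(y),\qquad \mathbf v_0=(1,1,0).
\]
The map $\mathcal E$ is injective, and it is analytic as an operator into $\mathcal B'$.

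\medskip\noindent\textbf{Lemma 2.} \emph{For small $p,q>0$ there is a bounded operator $\mathcal R:\mathcal B\to\mathbb C^2\times\mathcal B$ with $\sum_{n\ge0}\mathcal P^ng=\mathcal E\mathcal Rg$, and the following hold.}
\begin{itemize}
\item[(a)] \emph{With killing, $\mathcal R$ is analytic, and $\mathcal R\chi_0=\mathbf v_0$ at the origin.}
\item[(b)] \emph{Without killing, $(p+q)\mathcal R$ is analytic.}
\item[(c)] \emph{With killing and $q=p$, let $f$ be a constant plus an element of $\mathcal B$, both analytic in $p$. Then $p\sum_n\mathcal P^nf$ is analytic in $\mathcal B'$.}
\end{itemize}

\noindent\emph{Proof.} Put $\mathcal A=(1-\mathcal P)\mathcal E$. If $|y|>2\|\omega\|$, the cycle is not killed and stays on one side of zero. Moreover $\varphi(u,k(-p))=\varphi(s,k(q))=1$. So $1-\mathcal P$, applied to either mode, is an expectation restricted to $\{2\|\omega\|\ge|y|\}$. By (A1), $\mathcal A$ is an analytic family of bounded operators $\mathbb C^2\times\mathcal B\to\mathcal B$. For $p,q>0$, the function $\mathcal E\mathbf v$ is bounded and $\mathcal P$ is a strict contraction in the supremum norm. We can therefore take $\mathcal R=\mathcal A^{-1}$, once $\mathcal A$ is shown to be invertible.

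(a) It suffices to prove that $\mathcal A$ is bijective at $p=q=0$. The function $\mathsf P_1\chi_0$ is continuous and not identically zero, so it is bounded below on some interval $I$. By the local limit theorem, a walk started in $[j,j+1]$ is killed within $C(1+j^2)$ steps with probability at least $c/(1+|j|)$. From any starting point, the expected number of visits to $[j,j+1]$ before killing is thus at most $C(1+|j|)^3$. By recurrence, the walk is killed almost surely. So $f=\mathcal Pf$ has no nonzero bounded solution, and $\mathcal A$ is injective.

The bound on visits also shows that $\psi=\sum_n\mathcal P^ng$ is bounded for $g\in\mathcal B$. It satisfies
\[
(1-\mathsf P)\psi=g-\E[\psi(y+S);\mathcal K(y)]\in\mathcal B .
\]
By Lemma 1, $\psi$ equals $(c_0+c_1y)\theta+w$ plus an affine function. Boundedness forces both slopes to vanish. Hence $\psi$ is in the range of $\mathcal E$, and $\mathcal A$ is surjective. Finally, $\mathcal A\mathbf v_0=(1-\mathcal P)1=\chi_0$.

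(b) At the origin, Lemma 1 and $\int(1-\mathsf P)\theta=-\E S=0$ show that $\mathcal A$ has kernel $\mathbb C\mathbf v_0$ and range $\{g:\int g=0\}$. Let $\ell(\mathbf v)=\alpha_+$, and fix $g_*\in\mathcal B$ with $\int g_*=1$. Then $\tilde{\mathcal A}=\mathcal A+g_*\ell$ is invertible near the origin, and
\[
\mathcal A^{-1}=\tilde{\mathcal A}^{-1}+\frac{(\tilde{\mathcal A}^{-1}g_*)\,\ell\tilde{\mathcal A}^{-1}}{d},\qquad
d(p,q)=1-\ell(\tilde{\mathcal A}^{-1}g_*)=\ell(\tilde{\mathcal A}^{-1}\mathcal A\mathbf v_0),
\]
wherever $d\ne0$. For $q=-p$ we have $\mathcal E\mathbf v_0=e^{k(q)y}$ and $u=s$, so $\mathcal A\mathbf v_0=0$. Thus $p+q$ divides $d$. At the origin $\ell(\tilde{\mathcal A}^{-1}g)=\int g$, so for $p>0$
\[
d(p,p)=\big(1-\varphi(u,0)\big)\int\mathcal E\mathbf v_0\,\dd y+O(p^2)=2\sqrt D\,\E[\tau]\,p+O(p^2).
\]
Hence $d/(p+q)$ is analytic and nonzero at the origin.

(c) By (a), only $f=1$ needs attention. Since $(1-\mathcal P)1=1-\varphi(u,0)+\chi_u$,
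\begin{equation}
\big(1-\varphi(u,0)\big)\sum_n\mathcal P^n1=1-\mathcal E\mathcal R\chi_u .
\label{eq:one}
\end{equation}
The right side is analytic and vanishes at $p=0$, while $1-\varphi(p^2,0)$ has a zero of order exactly two. $\square$

\section*{S3. TRANSFORMS OF THE THREE LAWS}

Let $t_\nu(t)=t\,\T_\nu$ for observation time $t$. Each $t_\nu$ is nondecreasing in $t$. For $a,b\ge0$, define
\[
F_\nu(a,b)=\Prob\big(t_\nu(a+b)\le a\big),\qquad
\Phi_\nu(p,q)=us\int_0^\infty\!\!\int_0^\infty e^{-ua-sb}F_\nu(a,b)\,\dd a\,\dd b .
\]

\noindent\textbf{Proposition 1.} \emph{There are analytic functions $\Gamma_\nu$ such that}
\begin{equation}
\Phi_\nu(p,q)=\frac{q+pq\,\Gamma_\nu(p,q)}{p+q}.
\label{eq:Phi}
\end{equation}

\noindent\emph{Proof for $\T_1$.} Let $A(t)=t_1(t)$ and $B(t)=t-A(t)$. Both tend to infinity, since the embedded walk is unbounded in both directions. Let $t^*$ be the time at which $B$ reaches $e_s$. The events $A(e_u+e_s)\le e_u$ and $A(t^*)\le e_u$ coincide, so
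\[
\Phi_1=\E e^{-uA(t^*)}=\E\int_0^\infty se^{-uA-sB}\,\dd B .
\]
In particular, $\Phi_1\to1$ as $p\to0$ and $\Phi_1\to0$ as $q\to0$. Let $f(y)$ be the same quantity for $y+\Delta^\circ$. Conditioning on the first cycle, with no killing, gives
\begin{equation}
(1-\mathcal P)(f-\bar\theta)(y)=\E\Big[\int_0^\tau se^{-uA_y-sB_y}\dd B_y+e^{-uA_y(\tau)-sB_y(\tau)}\bar\theta(y+S)-\bar\theta(y)\Big].
\label{eq:f}
\end{equation}
The bracket vanishes when $|y|>\|\omega\|$, so the right side is analytic in $\mathcal B$. By Lemma 2(b), $(p+q)f$ is analytic in $\mathcal B'$. Conditioning on segment $0$ then shows that $(p+q)\Phi_1$ is analytic. By the two limits above, $(p+q)\Phi_1-q$ vanishes on both axes, so it is divisible by $pq$.

\smallskip\noindent\emph{Reduction for $\T_2$ and $\T_3$.} Let
\[
\Psi_\nu=\int_0^\infty\E\,e^{-ut_\nu(t)-s(t-t_\nu(t))}\,\dd t,\qquad h_\nu=pq\,\Psi_\nu .
\]
Integrating over $a$ at fixed $a+b$ gives $\Phi_\nu=s(u\Psi_\nu-1)/(u-s)$. This is Eq.~\eqref{eq:Phi} with
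\begin{equation}
\Gamma_\nu=\frac{h_\nu-1}{p-q}.
\label{eq:h}
\end{equation}
Since $h_\nu(p,p)=1$, it suffices to show that $h_\nu$ is analytic.

\smallskip\noindent\emph{Proof for $\T_2$.} Let $\mathcal K(y)$ be the event that $y+\omega$ has a zero in $(0,\tau]$. By (A3) this is a killing rule. Define
\[
Q_s(y)=\int_0^\infty e^{-st}\,\Prob\big(y+\Delta^\circ\text{ has no zero in }(0,t]\big)\,\dd t .
\]
Then $Q_s=\sum_n\mathcal P^nf_s$ with both rates equal to $s$, where $f_s(y)=\E\int_0^\tau e^{-sr}1\{\text{no zero in }(0,r]\}\dd r$ is a constant plus an element of $\mathcal B$. By Lemma 2(c), $qQ_s$ is analytic in $\mathcal B'$.

Let $\sigma(r)$ be the supremum of the zeros of $y+\omega$ in $(0,r]$. Put $\Lambda(r)=e^{-u\sigma(r)-s(r-\sigma(r))}$, and $\Lambda(r)=0$ if there is no such zero. Set
\[
g(y)=\E\Big[\int_0^\tau\Lambda(r)\,\dd r+\Lambda(\tau)Q_s(y+S)\Big].
\]
The bracket vanishes unless $|y|\le\|\omega\|$, so $qg$ is analytic in $\mathcal B$. Decomposing according to the last segment that contains a zero before time $t$,
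\[
\Psi_2=g_0+\E\Big[e^{-u\tau_0}\Big(\sum_n\mathcal P^ng\Big)(S_0)\Big].
\]
Here $\mathcal P$ has both rates equal to $u$ and no killing. The term $g_0$ is the analogue of $g(0)$ for segment $0$, with time $0$ counted as a zero, so $qg_0$ is analytic. By Lemma 2(b), $h_2$ is analytic.

\smallskip\noindent\emph{Proof for $\T_3$.} We use two killing rules,
\[
\mathcal K_{\rm f}(y)=\{y\le0<y+\bar\omega\},\qquad \mathcal K_{\rm b}(y)=\{0<y\le\bar\omega-S\}.
\]
Both are admissible because $S$ takes both signs. For $y\le0$, now let $Q_s(y)=\int_0^\infty e^{-st}\Prob(y+M^\circ(t)\le0)\,\dd t$. As before, Lemma 2(c) with $\mathcal K_{\rm f}$ shows that $qQ_s$ is analytic.

Let $Y_n=M(R_n)-\Delta(R_n)$ and $V_u(z)=\sum_{n\ge0}\E[e^{-uR_n};Y_n<z]$, so that $V_u(0)=0$. The event $Y_n<z$ means that
\[
\bar\omega_j-S_j<z+S_n+\dots+S_{j+1}\qquad\text{for all }0\le j\le n .
\]
Read the cycles $n,\dots,1$ in reverse order. The conditions with $j\ge1$ then say that a walk started at $z>0$ survives $\mathcal K_{\rm b}$ for $n$ steps, and such a walk stays positive. So on $z>0$, with both rates equal to $u$,
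\begin{equation}
V_u=\sum_n\mathcal P^n\tilde f,\qquad \tilde f(y)=\E e^{-u\tau_0}-\E\big[e^{-u\tau_0};\,0<y\le\bar\omega_0-S_0\big].
\label{eq:V}
\end{equation}
By Lemma 2(c), $pV_u$ is analytic.

Cycle $n+1$ has raised $M$ by its internal time $r$ exactly when $\bar\omega_{n+1}(r)>Y_n$. Now let $\sigma(r)$ be the first time at which $\bar\omega(\cdot)$ equals $\bar\omega(r)$, and again put $\Lambda(r)=e^{-u\sigma(r)-s(r-\sigma(r))}$. Decomposing according to the last segment that raises $M$,
\[
\Psi_3=g_0+\E\Big[\int_0^\tau V_u(\bar\omega(r))\Lambda(r)\,\dd r+V_u(\bar\omega)\Lambda(\tau)Q_s(S-\bar\omega)\Big],
\]
where $g_0$ is now the same expectation for segment $0$, with $V_u$ replaced by $1$. By (A1), $h_3$ is analytic. $\square$

\section*{S4. INVERSION OF THE TRANSFORMS}

We now prove the bound of Theorem 1 with
\begin{equation}
\gamma_\nu=\Gamma_\nu(0,0)/\sqrt\pi .
\label{eq:gam}
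\end{equation}
Proposition 1 controls only low frequencies. The remaining information comes from monotonicity, through a weighted two-dimensional version of Esseen's smoothing argument~\cite{esseen}.

For $z=(a,b)$, let $\rho(z)=(1+|a|)^{-1/2}(1+|b|)^{-1/2}$. Note that $\rho(z+v)\le(1+|v|)\rho(z)$. On the quadrant $a,b\ge0$ put
\[
F_*(a,b)=F\Big(\frac a{a+b}\Big)+\frac{\gamma_\nu}{\sqrt{\max(a+b,1)}},\qquad H=F_\nu-F_*,
\]
and set $H=0$ elsewhere. For $a=xt_f$ and $b=(1-x)t_f$, we have $\rho^{-2}=1+t_f+t_f^2x(1-x)$. So we must show that $|H|\le C\rho$.

\smallskip\noindent\emph{Step 1: the smoothed error.} Let $K\ge0$ be a Schwartz function on $\mathbb R^2$ with integral one, whose Fourier transform is supported in a small neighborhood of the origin. We claim that $|K*H|\le C\rho$.

In this step we may replace $\max(a+b,1)$ by $a+b$, since that changes $H$ by an integrable function of compact support. The Laplace transforms of $F(a/(a+b))$ and $(a+b)^{-1/2}$ are $q/[us(p+q)]$ and $\sqrt\pi/[pq(p+q)]$. Hence the transform of $H$ is
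\[
\hat H(u,s)=\frac{\Gamma_\nu(p,q)-\Gamma_\nu(0,0)}{pq\,(p+q)} .
\]
By analytic continuation, this holds for all small complex $u,s$ with positive real parts. There $|p+q|\ge(|p|+|q|)/\sqrt2$, and so
\[
|\partial_u^{\,i}\partial_s^{\,j}\hat H|\le C|u|^{-1/2-i}|s|^{-1/2-j},\qquad i,j\in\{0,1\}.
\]
Let the real parts tend to zero. By dominated convergence, $K*H$ is the inverse Fourier transform of $\hat H(i\xi_1,i\xi_2)$ times the transform of $K$. Split this integral by a smooth dyadic partition into pieces with $|\xi_1|\sim2^{-j}$ and $|\xi_2|\sim2^{-l}$. Integrating by parts at most once in each variable gives
\[
|K*H(a,b)|\le C\sum_{j,l\ge0}2^{-(j+l)/2}\min\Big(1,\frac{2^j}{|a|}\Big)\min\Big(1,\frac{2^l}{|b|}\Big)\le C\rho(a,b).
\]

\noindent\emph{Step 2: a one-sided bound.} Let $\mathcal C=\{(v_1,-v_2):0\le v_1\le v_2\}$. A displacement in this cone increases $a$ and decreases $a+b$, so it cannot decrease $F_\nu$. This remains true if $F_\nu$ is extended by $0$ for $a<0$, and by $1$ for $a\ge0>b$. Extend $F_*$ in the same way.

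For $a,b\ge1$ we have $|\nabla F_*|\le C\rho$. Within a bounded distance of the edge $a=0$ of the quadrant, $|F_*|\le C\rho$. Within a bounded distance of the edge $b=0$, $|1-F_*|\le C\rho$. It follows that, for each $r$,
\begin{equation}
H(z+v)\ge H(z)-C_r\,\rho(z)\qquad(v\in\mathcal C,\ |v|\le5r).
\label{eq:mono}
\end{equation}
If both points lie outside the quadrant, this is trivial.

\smallskip\noindent\emph{Step 3: removing the smoothing.} Choose $r$ with $\int_{|v|>r}(1+5|v|)K(v)\,\dd v\le1/4$. Choose $v_0$ with $|v_0|\le4r$ such that the disc of radius $r$ around $v_0$ lies in $\mathcal C$. For $\epsilon>0$, the number $L=\sup|H|/(\rho+\epsilon)$ is finite.

Suppose $H(z)>0$. Split the integral $K*H(z+v_0)$ at $|v|=r$, and use Eq.~\eqref{eq:mono} on the inner part. With Step 1, this gives
\[
\tfrac34|H(z)|\le C\rho(z)+\tfrac14L\,(\rho(z)+\epsilon).
\]
If $H(z)<0$, the same inequality follows from $K*H(z-v_0)$. Thus $L\le2C$ for every $\epsilon$, and $|H|\le2C\rho$. $\square$

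\section*{S5. EVALUATION OF THE SHIFT}

By Eqs.~\eqref{eq:Phi} and~\eqref{eq:gam},
\begin{equation}
\Phi_\nu(p,p)=\tfrac12\big(1+\sqrt\pi\,\gamma_\nu\,p\big)+O(p^2).
\label{eq:diag}
\end{equation}
We therefore set $q=p$. Put $k_\pm=\pm k(\pm p)$, $k_0=p/\sqrt D$ and $\delta=\sqrt\pi\,\gamma p$. By Eq.~\eqref{eq:root}, $k_\pm=k_0(1\mp\delta)+O(p^3)$.

\smallskip\noindent\emph{The shift for $\T_1$.} The function in Eq.~\eqref{eq:f} is now $f(y)=\Prob(y+\Delta^\circ(e_u)\le0)$. By Lemma 2(b),
\[
f-\bar\theta=\alpha_+\theta\,e^{-k_-y}+\alpha_-\bar\theta\,e^{k_+y}+w,
\]
where $(\alpha_+,\alpha_-,w)$ has at most a simple pole at $p=0$. The residue vanishes, because $0\le f\le1$ and $\mathcal E$ is injective.

Since $(1-\mathsf P)f=O(p^2)$, the Taylor coefficients of $f$ of orders $0$ and $1$ in $p$ are affine in $y$, by Lemma 1(i). Comparing with the formula above gives $w=O(p^2)$ and $\alpha_-=\alpha_+-1+O(p^2)$. The identity $\int(f-\bar\theta)\,\dd y=-\E\Delta^\circ(e_u)$ then reads
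\[
\frac{\alpha_+}{k_-}-\frac{1-\alpha_+}{k_+}=-m^\circ+O(p).
\]
Hence $\alpha_+=(1+\delta-k_0m^\circ)/2+O(p^2)$, and $f(y)=\alpha_+-k_0y/2+O(p^2e^{\eta|y|})$. Finally,
\[
\Phi_1(p,p)=\E f(S_0)+O(p^2)=\tfrac12(1+\delta-k_0m)+O(p^2).
\]
By Eq.~\eqref{eq:diag}, $\gamma_1=\gamma-m/\sqrt{\pi D}$.

\smallskip\noindent\emph{The shift for $\T_3$.} Let $e<e'$ be the first two points of an independent Poisson process of rate $u$. Then $\Phi_3(p,p)=\Prob(M(e')=M(e))$. At a cost $O(p^2)$, we condition on $e>R_0$.

Let $\omega^*$ be the cycle containing $e$, with starting time $R^*$ and increment $S^*$. Its law is that of a cycle weighted by $(1-e^{-u\tau})/(1-\varphi(u,0))\le C\tau$, so it has exponential moments uniformly in $u$. Let $Y=M(R^*)-\Delta(R^*)$. Let $Z$ be the maximal rise of $\Delta$ above its value at the end of that cycle, up to the next Poisson point. Then $Y$, $\omega^*$ and $Z$ are independent, and $Z$ has the law of $M^\circ(e_u)$.

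We claim that, with $\varepsilon,\varepsilon'=O(p)$,
\begin{equation}
\begin{aligned}
\Prob(Z>z)&=(1+\varepsilon)e^{-k_+z}+O(pe^{-\eta z}), && z\ge0,\\
\Prob(Y\ge z)&=(1+\varepsilon')e^{-k_-z}+O(pe^{-\eta z}), && z>0.
\end{aligned}
\label{eq:tails}
\end{equation}
For the first line, $\Prob(Z>z)=\sum_n\mathcal P^ng(-z)$ with the rule $\mathcal K_{\rm f}$. Here $g(y)=\E[e^{-ur_y};\mathcal K_{\rm f}(y)]$, and $r_y$ is the first passage time of $y+\omega$ above zero. Since $g=\chi_0$ at $p=0$, Lemma 2(a) applies. For the second line,
\[
\Prob(Y<z)=\big(1-\varphi(u,0)\big)V_u(z)/\E e^{-u\tau_0},
\]
and we use Eqs.~\eqref{eq:V} and~\eqref{eq:one}. These equations also show that removing segment $0$ changes $\varepsilon'$ only by $O(p^2)$. By Eq.~\eqref{eq:tails}, each of $Y$ and $Z$ falls in any unit interval with probability $O(p)$, uniformly in the interval.

With probability $1-O(p^2)$, the point $e'$ lies beyond the cycle $\omega^*$. In that case $M(e')=M(e)$ is equivalent to $Z\le Y-S^*$, unless both $Y$ and $Z$ are at most $2\|\omega^*\|$. This exception also has probability $O(p^2)$.

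Now insert $z=Y-S^*$ in the first line of Eq.~\eqref{eq:tails}. For $z<0$ that line still holds, with error $O(pe^{\eta|z|})$. Both error terms average to $O(p^2)$, by the bound on unit intervals and $Y\ge0$. Thus
\[
1-\Phi_3(p,p)=(1+\varepsilon)\,\E e^{-k_+Y}\,\E e^{k_+S^*}+O(p^2).
\]
The second line of Eq.~\eqref{eq:tails} gives $\E e^{-k_+Y}=1-(1+\varepsilon')k_+/(k_++k_-)+O(p^2)$. Therefore
\begin{equation}
1-\Phi_3(p,p)=\tfrac12\big(1+\delta+\varepsilon-\varepsilon'+k_0\E S^*\big)+O(p^2).
\label{eq:Phi3}
\end{equation}

The terms $\varepsilon$, $\varepsilon'$ and $\E S^*$ depend on overshoots and other details of the model, but their combination does not. To see this, remove segment $0$, so that $M(e)$ has the law of $Z$. We have
\[
0\le M(e)-M(R^*)\le\|\omega^*\|\,1\{Y\le\|\omega^*\|\},
\]
and the right side has mean $O(p)$. Also $M(R^*)=Y+\Delta(R^*)$, and Wald's identity gives $\E\Delta(R^*)=-\E S^*$. Hence $\E Z-\E Y+\E S^*=O(p)$. Computing the means from Eq.~\eqref{eq:tails} and multiplying by $k_0$,
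\[
\varepsilon-\varepsilon'+k_0\E S^*=-2\delta+O(p^2).
\]
Equation~\eqref{eq:Phi3} becomes $\Phi_3(p,p)=(1+\delta)/2+O(p^2)$. So $\gamma_3=\gamma$, which completes the proof of Theorem 1. $\square$

\section*{S6. STOCHASTIC MODELS AND LOWER BOUNDS}

In all the models below, $\Delta=X-\langle X\rangle$. Thus $m=0$, and $\E S=0$ by the renewal--reward theorem. In a steady state we write $\langle X(t)\rangle=Jt$ and assume $J\ne0$.

\smallskip\noindent\emph{Jump processes.} Consider a finite irreducible Markov or semi-Markov process whose waiting times have densities and exponential moments. Let $X$ change by an arbitrary amount $d_{ij}$ at each jump $i\to j$. Take for $R_n$ the successive entrances into a fixed state. The number of jumps per segment has a geometric tail, which gives (A1). The increment $S=\sum d_{ij}-J\tau$ has a density, which gives (A2). Between jumps $\Delta$ sweeps an interval, which gives (A3).

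\smallskip\noindent\emph{Colloid on a ring.} Let the position follow an overdamped Langevin equation with constant diffusivity and a bounded force of period one. Let $R_0$ be the first time at an integer position, and let $R_{n+1}$ be the first time after $R_n$ at which the particle has moved by $\pm1$. The exit time $\tau$ has a density and an exponential tail. Since $S=\pm1-J\tau$, $\|\omega\|\le1+|J|\tau$, and paths are continuous, (A1)--(A3) hold.

\smallskip\noindent\emph{Periodically driven levels.} Let the rates be continuous, periodic, and positive on the edges of a finite connected graph. Let $X=\int\dot E_{i(t)}(t)\,\dd t$ be the work, with periodic $C^1$ energies such that $\dot E_i\not\equiv\dot E_j$ for some edge. Take for $R_n$ the multiples of the period at which the system is in a fixed state. Then $\tau$ has a geometric tail and $\|\omega\|\le C\tau$. The derivative of $S$ with respect to the time of a jump $i\to j$ is $\dot E_i-\dot E_j$, which gives (A2). Paths are continuous and not almost surely constant, which gives (A3).

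\smallskip\noindent\emph{Proof of Eq.~\eqref{eq:KS}.} The upper bound follows from Theorem 1. For the lower bound, first let $J>0$. By Eq.~\eqref{eq:tails} and analyticity, $p^{-1}\Prob(M^\circ(e_u)\le z)$ converges as $p\to0$ to $z/\sqrt D+O(1)$. Fix $z$ so large that this limit is positive. The Tauberian theorem for monotone densities~\cite{feller} gives $\Prob(M^\circ(t)\le z)\sim c/\sqrt t$.

With positive probability, the Markov process starts in the fixed state and stays there for a time $(z+1)/J$, so that $\Delta$ reaches $-z-1$. By the Markov property, $\Delta$ is negative throughout $(0,t_f]$ with probability at least $c/\sqrt{t_f}$. On this event $\T_1=\T_2=\T_3=0$. For $J<0$, the mirror event gives $\T_1=\T_3=1$ and $\T_2=0$, provided that for $\T_3$ it is applied to the time-reversed path. Indeed, $\Delta(t_f)-\Delta(t_f-r)$ is a centered current of the reversed stationary chain with the same $J$, and its positivity for $0<r\le t_f$ forces $\T_3=1$. In all cases there is an atom of mass at least $c/\sqrt{t_f}$ at an endpoint, whereas $F$ is continuous. $\square$

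\smallskip\noindent\emph{Sharpness of the remainder.} Let $X$ be a Poisson process of unit rate, for which $\gamma=1/(3\sqrt{2\pi})$. The zeros of $\Delta$ form a renewal process on the integers, with a zero at $n$ with probability $e^{-n}n^n/n!$. By Lagrange inversion, $U(u)=\sum_{n\ge0}e^{-(1+u)n}n^n/n!$ equals $1/\beta$, where $\beta\in(0,1)$ solves $-\beta-\ln(1-\beta)=u$. Thus $U(u)=(2u)^{-1/2}+1/3+O(\sqrt u)$.

The probability of no zero in $(0,t]$ has Laplace transform $1/(sU(s))$, and it is therefore asymptotic to $\sqrt{2/(\pi t)}$. It follows that $h_2=pU(u)/(qU(s))$, and Eq.~\eqref{eq:h} gives $\gamma_2=2\gamma$. It also follows that
\[
\Prob(t_f\T_2=n)\sim\frac{1}{\pi\sqrt{n(t_f-n)}}\qquad\text{as }n\to\infty,\ t_f-n\to\infty .
\]
These jumps of the distribution function have the order of the remainder in Theorem 1. No continuous approximation can have an error of smaller order.

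\section*{S7. THE BROWNIAN CARNOT ENGINE}

Let the position $\zeta$ of a trapped particle obey
\[
\dd\zeta=-\mu\kappa(t)\zeta\,\dd t+\sqrt{2\mu k_BT(t)}\,\dd\mathcal W ,
\]
where $\mathcal W$ is a Wiener process. The stiffness $\kappa$ and temperature $T$ have period one and lie between positive constants. The stiffness is continuous, piecewise $C^1$ and not constant. This includes the overdamped Carnot model simulated in Ref.~\cite{barato}. Let $X(t)=\frac12\int_0^t\dot\kappa\,\zeta^2\,\dd t'$ be the work in the periodic steady state.

\medskip\noindent\textbf{Theorem 2.} \emph{For this current, $\sup_x|\Prob(\T_1\le x)-F(x)|=O(t_f^{-1/2})$. Moreover, $\sqrt{t_f}\,[\Prob(\T_1\le x)-F(x)]\to\gamma$ uniformly on compact subsets of $(0,1)$.}

\smallskip\noindent\emph{Proof.} We use the splitting construction for Markov additive processes~\cite{ney} and make the regenerations rare.

Over one period, the path is a linear function of its endpoints $\zeta_0,\zeta_1$ plus an independent Gaussian bridge. Take a smooth bump $b$ supported where $\dot\kappa>0$. After normalizing $b$, the bridge can be written as $\mathcal Nb+b'$, with $\mathcal N$ standard normal and independent of $b'$. The increment of $\Delta$ over the period is then
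\[
\xi=c_2\mathcal N^2+c_1\mathcal N+c_0,\qquad c_2=\tfrac12\int\dot\kappa\,b^2\,\dd t>0 .
\]
Fix a large $L$. On the event $|\zeta_0|,|\zeta_1|,\|b'\|\le L$, the coefficients $c_0$ and $c_1$ are bounded. So there is a fixed interval $I$ on which the conditional density of $\xi$ is bounded below, and $\xi\in I$ forces $\mathcal N$ to be bounded. Hence there are $R$ and $\epsilon_0>0$ such that, for $|\zeta_0|\le L$,
\[
\Prob_{\zeta_0}\big((\xi,\zeta_1)\in\cdot\,;\ \Delta\text{ stays within $R$ of its initial value}\big)\ge\epsilon_0\,\mathrm{Unif}\big(I\times[-L,L]\big).
\]

Fix $\epsilon\in(0,\epsilon_0)$. In each even-numbered period that starts in $[-L,L]$, toss a coin with success probability $\epsilon$. On success, draw the path from the component just found, so that $\xi$ and $\zeta_1$ are independent and uniform. On failure, draw it from the residual law. This leaves the law of the process unchanged. On each successful period $[n,n+1)$ put $\Delta^\pm(t)=\Delta(n)\pm R$, and elsewhere put $\Delta^\pm=\Delta$. Then $\Delta^-\le\Delta\le\Delta^+$, and the ends of the successful periods cut $\Delta^\pm$ into independent segments.

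We check the assumptions for $\Delta^\pm$. The sampled chain $\zeta(2n)$ is a stable Gaussian autoregression, so the segment lengths have geometric tails. The covariance operator of $\zeta$ on $[0,n]$ is bounded uniformly in $n$, so $\E\exp(c\int_0^n\zeta^2)\le e^{Cc(n+1)}$ for small $c$. Since $\|\omega\|\le C\int_0^\tau(1+\zeta^2)$, the Cauchy--Schwarz inequality gives (A1). The increment $S$ contains an independent uniform summand, and $\E S=0$ because $\E\Delta^\pm(t)$ is bounded. This gives (A2).

We have $|\Delta^\pm-\Delta|\le2R$, so the three processes have the same $\lambda$ and the same $\gamma$. At any given time they differ with probability at most $\epsilon$, so $|m^\pm|\le2R\epsilon$. Since $\T_1$ is monotone in the path, Theorem 1 applied to $\Delta^\pm$ yields
\[
\left|\Prob(\T_1\le x)-F(x)-\frac{\gamma}{\sqrt{t_f}}\right|\le\frac{2R\epsilon}{\sqrt{\pi Dt_f}}+\frac{C_\epsilon}{\sqrt{t_f+t_f^2x(1-x)}} .
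\]
The first claim follows with $\epsilon$ fixed. The second follows by letting $t_f\to\infty$ and then $\epsilon\to0$, because $R$ does not depend on $\epsilon$. $\square$

\end{document}
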